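# Geodesics in the Poisson cylinder set

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Poisson cylinder set is the union of the unit cylinders around the lines of a stationary isotropic Poisson line process in $\mathbb R^d$. Hilário, Li and Panov showed that shortest paths in this set, over distance $R$, exceed Euclidean distance by $O(R^a)$ for every $a>1/2$. We determine the order of this excess for all $d\ge3$ and all intensities. Up to powers of $\log R$, it is

$$\Phi(R)=2^{\sqrt{\frac{2d-5}{d-1}\,\log_2R}}.$$

The same function gives the surface fluctuation in the shape theorem. We also show that geodesics have lateral displacement $R^{1/2+o(1)}$.

## 1. Introduction

The "Poisson cylinder set" $\mathcal C$ is obtained by thickening each line of a Poisson line process in $\mathbb R^d$ to a closed cylinder of radius 1. For $x,y\in\mathcal C$, let $D(x,y)$ be the length of the shortest path from $x$ to $y$ within $\mathcal C$. We study the *excess* $D(x,y)-|x-y|$.

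In the plane the lines themselves form an efficient network. Aldous and Kendall (2008) found routes over distance $R$ with mean excess $O(\log R)$. Kendall (2011) analysed these routes and proved that no route does better in order of magnitude. When $d\ge3$ the lines do not meet, and a traveller can change lines only where two cylinders overlap. Hilário, Li and Panov (2019) proved that distances are nevertheless asymptotically Euclidean. They showed that for each $a>1/2$, points of $\mathcal C$ within distance $R$ of the origin can be reached from it by paths of length $R+O(R^a)$.

That theorem leaves open the true order of the excess, and even whether it is a power of $R$. We know of no better upper bound, and of no earlier lower bound. We show that the order is $\Phi(R)$, up to powers of $\log R$. Thus the excess grows more slowly than any power of $R$ and faster than any power of $\log R$.

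Three ideas come from Kendall (2011), whose remarks on higher dimensions concern hyperplane tessellations rather than cylinders:

1. Shrinking by $\rho$ along a route and by $\sqrt\rho$ across it leads to a scale-invariant improper line process.
2. The excess is incurred in joining and leaving a long line, through lines of geometrically changing angle.
3. The scarcity of lines at small angles gives a lower bound for all routes.

Other related work includes that of Tykesson and Windisch (2012) and Hilário, Sidoravicius and Teixeira (2015) on percolation in the complement of $\mathcal C$. Broman and Tykesson (2016) proved that $\mathcal C$ is connected. Černý and Popov (2012) studied internal distance for random interlacements. Filling a gap with one long connection and recursing on the two remaining gaps is a device used by Biskup (2004) for long-range percolation, and by Kendall (2017) and Kahn (2016) for lines with speed limits. The new ingredients here are the optimal choice of that connection and a first-moment inequality which shows that no route can improve on it.

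### 1.1. Notation and basic concepts

Throughout, $d\ge3$ and

$$k=d-1,\qquad \beta=\frac{2k-3}{k},\qquad L=\log R,\qquad \Phi(R)=2^{\sqrt{\beta\log_2R}}.$$

The Poisson line process $\Pi$ has intensity measure

$$\nu(A)=\gamma\int_{S^{d-1}}\operatorname{vol}_k\{z\perp\omega:\ z+\mathbb R\omega\in A\}\,d\omega ,$$

where $\gamma>0$ is arbitrary. Positive constants $c,C$ may depend on $d$ and $\gamma$ and may change from line to line. We always take $R$ sufficiently large. The ball of radius $R$ about the origin is $B(R)$.

We use two standard facts, for which see Last and Penrose (2017). By the *Mecke formula*, the mean number of $N$-tuples of distinct lines of $\Pi$ in a measurable set is the $\nu^{\otimes N}$-measure of that set. By the *Harris inequality*, increasing events are positively correlated.

Choose a unit vector $\mathbf t$, call its direction *time*, and write points as $(t,x)\in\mathbb R\times\mathbb R^k$. The *waste* of a path is its length minus its net advance in time. Waste is nonnegative and additive. By Pythagoras' theorem, a path of length at most $\tau$ and waste at most $e$ satisfies

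$$\text{lateral displacement from its starting point}\le\sqrt{2e\tau}.\tag{1}$$

A line not orthogonal to $\mathbf t$ is the graph of a function $\lambda(t)=a+ts$, with *slope* $s\in\mathbb R^k$. Following it forward for time $\tau$ wastes at most $\tau|s|^2/2$. In these coordinates $\nu$ has density proportional to $(1+|s|^2)^{-(d+1)/2}$, so

$$\nu\ge c\,da\,ds\quad\text{on }\{|s|\le1\}.\tag{2}$$

The *angle* $\vartheta(\ell)\in[0,\pi/2]$ of a line, or of its cylinder, is the angle it makes with $\mathbf t$. Let $I$ be a segment of length $\tau$ and angle at most $\theta'$, and let $\theta\le\theta'$. Projecting the $u$-neighbourhood of $I$ along each admissible direction gives

$$\nu\{\ell:\ \vartheta(\ell)\le\theta,\ \operatorname{dist}(\ell,I)\le u\}\le C\theta^ku^{k-1}(u+\tau\theta').\tag{3}$$

### 1.2. Changing lines

The following heuristic explains the form of $\Phi$. It is not used in the proofs.

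Kendall's scaling $(t,x)\mapsto(t/\rho,x/\sqrt\rho)$ preserves both the measure $da\,ds$ and the approximate waste $\tau|s|^2/2$. So for each $\rho$ there is about one line which stays within $\sqrt\rho$ of the time axis for time $\rho$, and following it wastes about 1. A route can take such lines for $\rho=1,2,4,\dots,R$ and then descend again. In the plane successive lines cross, and the total waste is of order $\log R$.

For $d\ge3$, successive lines miss each other by about $\sqrt\rho$. A gap of width $u$ can be spanned by a third line of slope $\sigma$, at waste $e=u\sigma$, but this leaves two new gaps. The best choice reduces the width by a factor of about $e^{1/\beta}$. With total budget $E$, each of the $2^j$ gaps in generation $j$ may spend $E2^{-j}$. The overall reduction is then

$$\prod_{j\le\log_2E}(E2^{-j})^{1/\beta}\approx2^{(\log_2E)^2/(2\beta)}.$$

Equating this to $\sqrt R$ gives $E=\Phi(R)$.

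### 1.3. Directory of results

Section 2 constructs routes. Theorem 3 bounds the excess by $L^5\Phi(R)$, simultaneously for all pairs of points of $\mathcal C\cap B(R)$.

Section 3 concerns arbitrary paths. Theorem 6 gives a lower bound $L^{-A}\Phi(R)$, which holds even when the destination is a half-space.

Section 4 deduces the almost sure order of the excess and of the surface fluctuation (Corollary 7), and the lateral displacement of geodesics (Corollary 8). Section 5 notes what remains open.

## 2. Making connections

### 2.1. Local connections

We first need a crude bound for use over short distances. Connectivity results of this kind go back to Broman and Tykesson (2016) and Hilário, Li and Panov (2019). We prove the form we require.

**Lemma 1.** *With probability at least $1-CR^{-2}$,*

$$D(x,y)\le C(|x-y|+L^2)\qquad\text{for all }x,y\in\mathcal C\cap B(5R).$$

*Proof.* Fix $z\in\mathbb Z^d$ and $h\in\{1,2,4,\dots\}$. Let $\ell$ be any line whose distance from $z$ lies in $(h,2h]$, and let $p$ be its nearest point to $z$. Let $I$ be the segment of $\ell$ of length $h/4$ centred at $p$. Move each endpoint of $I$ by at most $1/100$ onto a fixed fine lattice, obtaining a segment $I'$. At most $Ch^{2d}$ segments $I'$ arise in this way.

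Let $A(I')$ be the set of lines which have angle at least $1/100$, pass within $1/4$ of $I'$, and pass within $h$ of $z$. For directions within $1/10$ of the direction of $p-z$, the last condition follows from the second. The projection of $I'$ along any such direction has length at least $h/5$. Hence $\nu(A(I'))\ge ch$.

Call $z$ *$h$-good* if every $A(I')$ contains a line of $\Pi$, and call $z$ a *hub* if it is $h$-good for every $h$. If $z$ is a hub, then

$$D(x,z)\le C(|x-z|+1)\qquad\text{for all }x\in\mathcal C.$$

To see this, move from $x$ to the axis of a cylinder containing it. If the current axis is at distance in $(h,2h]$ from $z$, follow it to $I$ and step onto an axis belonging to $A(I')$. The values of $h$ strictly decrease, so the lengths travelled are dominated by a geometric series. The process ends in a cylinder containing $z$.

A point fails to be $h$-good with probability at most $Ch^{2d}\exp(-ch)$. We can therefore choose a power of two $h_0\le CL$ such that, with probability at least $1-R^{-2}$, all lattice points in $B(7R)$ are $h$-good for all $h>h_0$.

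By the Harris inequality, $z$ is $h$-good for all $h\le h_0$ with probability at least

$$\prod_{h=1,2,4,\dots}\bigl(1-\exp(-ch)\bigr)^{Ch^{2d}}>0 .$$

This event involves only lines of angle at least $1/100$ which pass within $h_0$ of $z$. Take $\mathbf t$ to be a coordinate vector. The events for the points $z+1000ih_0\mathbf t$, $1\le i\le CL$, then involve disjoint sets of lines and are independent. For a suitable $C$, one of them occurs with probability at least $1-R^{-d-2}$.

A union bound shows that, with the stated probability, every point of $B(5R)$ is within $CL^2$ of a hub. Join $x$ and $y$ through a hub near $x$. ∎

### 2.2. Bridges

A *gap of width $u$* from $\lambda$ to $\lambda'$ is specified by a time interval $W$, its *window*, such that for some unit vector $n\in\mathbb R^k$,

$$|\lambda'(t)-\lambda(t)-un|\le u/10\qquad\text{for all }t\in W.$$

**Lemma 2.** *Consider a gap of width $u$ whose window $W$ has length $T$. Let $0<\sigma\le1/3$ and $0<r\le10^{-3}$. Suppose that $T\sigma/u\ge10$ and that the slopes of $\lambda,\lambda'$ have norm at most $\sigma/10$. Then there is a set of lines of $\nu$-measure at least*

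$$c\,(T\sigma/u)\,(u\sigma)^k\,r^{2k-2}\tag{4}$$

*in which every line $\mu$ has the following properties.*

1. *Its slope has norm at most $3\sigma$.*
2. *There are gaps from $\lambda$ to $\mu$ and from $\mu$ to $\lambda'$, each of width $ru$ and window length $ru/(50\sigma)$.*
3. *The first window precedes the second, and both lie in a subinterval of $W$ of length $2u/\sigma$.*

We call such a line a *bridge*.

*Proof.* Split lateral vectors into their components along $n$ and in $n^\perp$.

Require the $n$-component of the slope of $\mu$ to lie in $[\sigma,2\sigma]$. Require also that $\langle\mu-\lambda,n\rangle$ vanishes at a time $t_1$ in the middle third of $W$. The admissible $n$-components of $(a,s)$ have area at least $cT\sigma^2$. The function $\langle\lambda'-\mu,n\rangle$ then vanishes at a time $t_2$ with

$$0.4\,u/\sigma\le t_2-t_1\le1.3\,u/\sigma .$$

Since $k\ge2$, there is a unit vector $n'\in n^\perp$. Require both

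$$\mu^\perp(t_1)-\lambda^\perp(t_1)\qquad\text{and}\qquad\lambda'^{\perp}(t_2)-\mu^\perp(t_2)$$

to lie within $ru/20$ of $run'$. Given the $n$-components, the admissible $n^\perp$-components of $(a,s)$ have volume

$$c\,(ru)^{2(k-1)}(t_2-t_1)^{-(k-1)}\ge c\,(r^2u\sigma)^{k-1}.$$

The slope of $\mu^\perp$ has norm at most

$$\frac{\sigma}{10}+\frac{u/10+3ru}{t_2-t_1}\le\sigma .$$

This proves property 1, and (2) now gives (4).

Centre the two windows at $t_1$ and $t_2$. Within each, the relevant difference of lines moves by at most $3.1\sigma\cdot ru/(100\sigma)<ru/20$ from its central value. This proves property 2. Property 3 follows from the bounds on $t_2-t_1$ and $T$. ∎

### 2.3. Upper bound on the excess

**Theorem 3.** *With probability at least $1-1/R$,*

$$D(x,y)\le|x-y|+(\log R)^5\,\Phi(R)\qquad\text{for all }x,y\in\mathcal C\cap B(R).$$

*Proof.* **Parameters.** Put $J=1+\bigl\lceil\sqrt{\beta\log_2(RL^2)}\,\bigr\rceil$, so that $2^J\le C\Phi(R)$. Define $m_{-1}=0$ and

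$$(2k-2)m_j=k(J-j)+m_{j-1},\qquad 0\le j<J.\tag{5}$$

By induction $0\le m_j\le kJ$. Summing (5) gives $(2k-3)\sum_jm_j\ge kJ(J-1)/2$, and hence

$$\sum_{j<J}m_j\ge\log_2(L\sqrt R).\tag{6}$$

Set $e_j=L^32^{J-j}$ and $r_j=10^{-3}2^{-m_j}$. Split $\Pi$ into independent processes $\Pi_{-1},\Pi_0,\dots,\Pi_{J-1}$, each of intensity $\nu/(J+1)$.

Fix two lattice points in $B(R+\sqrt d)$, and choose coordinates in which they are $(0,0)$ and $(\rho_0,0)$. In view of Lemma 1, we may assume $\rho_0\ge2L^2$. We build a route between neighbourhoods of these points.

**The ramps.** Let $\rho_i=2^{-i}\rho_0$ and $h_i=L\sqrt{\rho_i}$ for $0\le i\le I$, where $I$ is the last index with $\rho_I\ge L^2$. Fix a lateral unit vector $n$. Choose $\lambda_i\in\Pi_{-1}$ with

$$|\lambda_i(t)-h_in|\le h_i/100\qquad\text{for }0\le t\le\rho_i .$$

By (2), the eligible lines have measure at least $c(h_i^2/\rho_i)^k=cL^{2k}$. So the choice fails with probability at most $\exp(-L^2)$.

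There is a gap from $\lambda_{i+1}$ to $\lambda_i$ with window $[\rho_i/4,\rho_i/2]$ and width $h_i-h_{i+1}$. Make the mirror-image construction at the other endpoint, using the same line $\lambda_0$. This gives $O(L)$ gaps, whose windows follow one another in order. The width $u_0$ and window length $T_0$ of each satisfy

$$u_0\le L\sqrt R,\qquad T_0\ge u_0^2/L^2,\tag{7}$$

and its two lines have slopes of norm at most $L^2/u_0$. Travel along each ramp line between its windows wastes at most $CL^2$.

**Crossing a gap.** Start from one of these gaps, and put $u_{j+1}=r_ju_j$ and $\sigma_j=e_j/u_j$. While $u_j>3e_j$, split each gap of generation $j$ by a bridge from $\Pi_j$, using Lemma 2 with parameters $\sigma_j,r_j$. By (6) and (7), this stops at or before generation $J$.

We check the hypotheses of Lemma 2. For $j=0$ they follow from (7) and the bound on slopes. For $j\ge1$ we have $\sigma_j/\sigma_{j-1}=1/(2r_{j-1})\ge500$. The slopes of the two lines are therefore at most $3\sigma_{j-1}\le\sigma_j/10$. The window length $T_j=u_j/(50\sigma_{j-1})$ satisfies

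$$T_j\sigma_j/u_j\ge10\cdot2^{m_{j-1}},$$

and this inequality also holds for $j=0$. By (4) and (5), the available bridges have measure at least

$$c\,2^{m_{j-1}}e_j^kr_j^{2k-2}\ge cL^{3k}.$$

The gaps of generation $j$ are determined by $\Pi_{-1},\dots,\Pi_{j-1}$. Thus each choice of bridge fails with conditional probability at most $\exp(-L^2)$. There are fewer than $R$ choices for each of the $O(R^{2d})$ pairs of lattice points. With probability at least $1-CR^{-2}$, all choices succeed and Lemma 1 holds.

**The waste.** Cross each unsplit gap at the central time of its window, using Lemma 1. In generation $j$ this wastes at most $C(u_j+L^2)\le Ce_j$.

To cross a split gap, cross its first subgap, follow the bridge forward, and cross the second subgap. The ride on the bridge wastes at most $\frac12(3\sigma_j)^2\cdot2u_j/\sigma_j=9e_j$. Each original gap is therefore crossed with waste at most

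$$C\sum_{j\le J}2^je_j\le CJL^32^J .$$

The whole route has waste at most $CL^{9/2}\Phi(R)$. Its ends, at times $0$ and $\rho_0$, lie within $CL^2$ of the two lattice points.

Given $x$ and $y$, use the route for their nearest lattice points, and join $x$ and $y$ to its ends by Lemma 1. ∎

## 3. True geodesics

We now show that no path does substantially better. A path need not be organized into bridges, so we first extract a binary tree from it. We then count the configurations of lines that could realize the tree.

### 3.1. Cylinders at small angles

A path can pass through a steep cylinder without any waste. The next lemma says that it cannot keep doing so for long.

**Lemma 4.** *With probability at least $1-1/R$, the following holds. Suppose a path in $B(2R)$ has length $\tau\le2R$ and waste at most $e$, where $e\tau\ge1$. Then every family of cylinders of $\Pi$ covering the path has a member of angle at most $L^2\sqrt{e/\tau}$.*

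*Proof.* Put $b=2+\sqrt d$ and $M=\lceil C_0L\rceil$. For $z\in\mathbb Z^d\cap B(3R)$ and a power of two $\theta\in[1/R,2]$, consider the *probe* consisting of the points

$$z+(4bi/\theta)\,\mathbf t,\qquad1\le i\le M.$$

No line of angle greater than $\theta$ passes within $b$ of two points of the probe. By independence, the probability that each point is within $b$ of such a line of $\Pi$ is at most $(1-c)^M$. For large $C_0$, with probability at least $1-1/R$ this happens for no probe.

Put $\sigma=\sqrt{e/\tau}$. We may assume $L^2\sigma<\pi/2$. Choose a power of two $\theta\in(L^2\sigma/2,L^2\sigma]$, and let

$$h=8b(M+1)/\theta\le C/(L\sigma).$$

Since $\sigma\tau\ge1$, we have $h\le\tau$. Some subpath of length $h$ therefore has waste at most $2\sigma^2h$. It advances by at least $h/2$, and by (1) its lateral displacement is at most $2\sigma h\le1$.

This subpath passes within $1+\sqrt d$ of every point of the probe based at the lattice point nearest its start. Each point of that probe is thus within $b$ of an axis of the family. One of those axes has angle at most $\theta$. ∎

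### 3.2. The tree of a route

Fix $E$ with $L\le E\le\Phi(R)$. Suppose a path in $\mathcal C$ of length at most $R+E$ joins $B(L)$ to the half-space $\{t\ge R\}$.

The path meets only finitely many cylinders. Choose one containing its starting point, and go straight to the last point of the path in that cylinder. Unless the path ends there, this point belongs to another cylinder which the path visits later, and we repeat. The result is a polygonal path with the same endpoints and no greater length, whose edges lie in distinct assigned cylinders. Call it a *short chain*. Its waste is at most $2E$.

Let $P\ge L$ be a fixed power of $L$, to be chosen below. A *block* $v$ is a run of consecutive edges of the chain, possibly empty. Define

$$\tau_v=\operatorname{length}(v)+P,\qquad e_v=\operatorname{waste}(v)+1/P,$$

$$u_v=\sqrt{e_v\tau_v},\qquad\sigma_v=\sqrt{e_v/\tau_v}.$$

The quantities $\tau_v,e_v,u_v$ increase with the block, and $1\le u_v=\sigma_v\tau_v\le2\tau_v$.

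We form a binary tree of blocks, starting from the whole chain $v_*$. A block of length less than $P$ is a *leaf*. Any other block $v$ is *internal*. It selects the edge whose cylinder has least angle, and we write $\ell_v$ for the axis of that cylinder. Its children are the runs before and after the selected edge.

On the event of Lemma 4, if an internal node $w$ equals $v$ or descends from it, then

$$\vartheta(\ell_v)\le\vartheta(\ell_w)\le2L^2\sigma_w .\tag{8}$$

Let $w_*$ be the first child of $v_*$. Let $\mathcal T$ be the subtree rooted at $w_*$, and write $|w|$ for depth in $\mathcal T$. For $J\ge0$, define:

- $S_J$, the internal nodes of $\mathcal T$ of depth less than $J$;
- $G_J$, the nodes of depth $J$ together with the leaves of smaller depth.

Along the chain, the blocks in $G_J$ alternate with the edges selected by $S_J$, and are followed by the edge selected by $v_*$. List the corresponding nodes in that order as

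$$g_1,v_1,g_2,v_2,\dots,g_N,v_N,\qquad v_N=v_* .$$

The parent of $g_1$ is $v_1$. For $i\ge2$, the parent $p_i$ of $g_i$ is one of $v_{i-1},v_i$, and as a block it is contained in both. Put

$$F_J=(u_{g_1}\sigma_{v_1})^k\prod_{i=2}^N\tau_{v_{i-1}}\,\sigma_{v_i}^k\,u_{g_i}^{k-1}\,\sigma_{p_i},\tag{9}$$

and let $n_J$ be the number of leaves in $G_J$.

**Lemma 5.** *There is $A_1\ge1$, depending only on $d$ and not on the choice of $P$, with the following property. With probability at least $1-CL^{-3}$, every short chain satisfies*

$$F_J\ge L^{-A_1N}P^{-A_1n_J}\qquad\text{for all }J\ge0 .$$

*Proof.* Work on the event of Lemma 4. Round each $e_v$ and $\tau_v$ up to a power of two, and recompute $u_v$ and $\sigma_v$. This preserves monotonicity and changes (9) by a factor of at most $C^N$. We use the rounded values for the rest of the proof.

A *pattern* records the shape of the truncated tree, the rounded values at its nodes and at $v_*$, and which of the $g_i$ are leaves. There are at most $L^{5N}$ patterns for each $N$. For a pattern, write $F$ for the product (9) and $n$ for the number of leaves.

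Write $\ell_i=\ell_{v_i}$, and let $q_i$ be the first endpoint of the edge selected by $v_i$. Let $Q_i$ be the cube containing $q_i$ in the grid of side $\tau_{v_i}$. Put

$$\tilde u_i=\chi_iu_{g_i},\qquad\chi_i=\begin{cases}CL^2P&\text{if }g_i\text{ is a leaf},\\ CL^2&\text{otherwise}.\end{cases}$$

The block $g_i$ ends at $q_i$. It starts within distance 1 of $\ell_{i-1}$, or in $B(L)$ if $i=1$. If $g_i$ is a leaf, its displacement is less than $P$. Otherwise (1) and (8) bound the component of its displacement orthogonal to either adjacent line by

$$C(u_{g_i}+L^2\sigma_{g_i}\tau_{g_i})\le CL^2u_{g_i}.$$

Consequently:

- **(a)** The line $\ell_1$ meets $B(\tilde u_1)$, and $|q_1|\le\tau_{v_1}$.
- **(b)** For $i\ge2$, the point $q_i$ is within $\tilde u_i$ of $\ell_{i-1}$, within 1 of $\ell_i$, and within $\tau_{v_{i-1}}$ of $q_{i-1}$.
- **(c)** Each $\ell_i$ has angle at most $CL^2\sigma_{v_i}$. For $i\ge2$, both $\ell_{i-1}$ and $\ell_i$ have angle at most $CL^2\sigma_{p_i}$.

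Fix a pattern. We bound the measure of the sequences $(\ell_i,Q_i)$ for which points $q_i\in Q_i$ satisfying (a)–(c) exist, using $\nu$ for lines and counting measure for cubes.

By (a) and (c), the first pair contributes at most $C(L^2\sigma_{v_1}\tilde u_1)^k$.

Now suppose $(\ell_{i-1},Q_{i-1})$ is given. By (b), the projection of $q_i$ onto $\ell_{i-1}$ lies in a known segment of length $C\tau_{v_{i-1}}$. Cover this by at most $C\tau_{v_{i-1}}/\tau_{p_i}$ segments of length $\tau_{p_i}$. We have

$$u_{g_i}\le u_{p_i}=\sigma_{p_i}\tau_{p_i}\le C\tau_{p_i}\le C\tau_{v_i}.$$

Hence each of these segments leaves at most $C\chi_i^d$ choices for $Q_i$. By (3) and (c), it leaves a set of lines $\ell_i$ of measure at most

$$C(L^2\sigma_{v_i})^k\,\tilde u_i^{\,k-1}\bigl(\tilde u_i+L^2\sigma_{p_i}\tau_{p_i}\bigr)\le CL^{2k}\chi_i^k\,\sigma_{v_i}^k\,u_{g_i}^{k-1}\,\sigma_{p_i}\tau_{p_i}.$$

The $i$th pair therefore contributes at most $CL^{2k}\chi_i^{d+k}$ times the $i$th factor in (9).

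The lines $\ell_i$ are distinct. By the Mecke formula, the pattern is realized with probability at most

$$L^{A_0N}P^{A_0n}F,$$

where $A_0$ depends only on $d$. Summing over the patterns with $F\le L^{-(A_0+8)N}P^{-A_0n}$ gives total probability at most $\sum_{N\ge1}L^{-3N}$. To allow for the rounding, take $A_1=A_0+9$. ∎

### 3.3. Lower bound on the excess

**Theorem 6.** *There is $A=A(d)$ such that, for each unit vector $\mathbf t$, the following holds with probability at least $1-(\log R)^{-2}$. Every path in $\mathcal C$ from $B(\log R)$ to the half-space $\{y:\langle y,\mathbf t\rangle\ge R\}$ has length greater than*

$$R+(\log R)^{-A}\,\Phi(R).$$

*Proof.* Take $P=L^{A_1}$, $A=A_1+1$ and $E=L^{-A}\Phi(R)$. Suppose that the event of Lemma 5 holds and that a short chain exists. We derive a contradiction.

Write $a_v=\log u_v$ and $b_v=\log e_v$. For $w\in\mathcal T\setminus\{w_*\}$ put

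$$\delta_w=a_{\operatorname{parent}(w)}-a_w\ge0 .$$

**The total fall in scale.** For $J=0$, Lemma 5 gives $u_{w_*}\sigma_{v_*}\ge L^{-C}$. Since $\sigma_{v_*}\le C\sqrt{E/R}$, it follows that

$$a_{w_*}\ge\tfrac12\log R-C\log E.$$

On the other hand, every leaf $w$ has $a_w\le\frac12\log(6PE)\le C\log E$. In particular $w_*$ is internal.

Descend $\mathcal T$ by fair coin tosses until a leaf is reached. The node $w$ is visited with probability $2^{-|w|}$, so the mean total fall in $a$ is

$$\Lambda:=\sum_{w\ne w_*}2^{-|w|}\delta_w\ge\tfrac12\log R-C\log E.\tag{10}$$

**The inequality at depth $J$.** Let $J\ge1$, and let $H_J=(S_J\cup G_J)\setminus\{w_*\}$. Substituting $\log\sigma=b-a$ and $\log\tau=2a-b$ in (9) gives

$$\begin{aligned}\log F_J={}&k(b_{v_*}-a_{v_*})+a_{g_1}+a_{v_1}+(k-2)\Bigl(\sum_{G_J}a_g-\sum_{S_J}a_v\Bigr)\\&-\sum_{G_J}\delta_g+(k-1)\sum_{S_J}b_v+\sum_{i=2}^Nb_{p_i}.\end{aligned}$$

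Expanding the nodes of $S_J$ one at a time shows that

$$\sum_{G_J}a_g-\sum_{S_J}a_v=a_{w_*}-\sum_{H_J}\delta_w .$$

Monotonicity gives $b_{p_i}\le b_{v_{i-1}}$ and $a_{g_1}+a_{v_1}+(k-2)a_{w_*}\le ka_{v_*}$. Therefore

$$\log F_J\le kb_{v_*}+k\sum_{S_J}b_v-(k-2)\sum_{H_J}\delta_w-\sum_{G_J}\delta_g .$$

Combine this with Lemma 5, noting that $N=|S_J|+1$ and $A_1\log L=\log P$. We obtain

$$(k-2)\sum_{H_J}\delta_w+\sum_{G_J}\delta_g\le k\sum_{S_J}\log(Pe_v)+C(1+n_J)\log E.\tag{11}$$

**Summing over depths.** Multiply (11) by $2^{-J}$ and sum over $J\ge1$.

A node $w\ne w_*$ lies in $H_J$ for every $J\ge|w|$, and lies in $G_J$ when $J=|w|$. The left side therefore sums to at least

$$\bigl(2(k-2)+1\bigr)\Lambda=(2k-3)\Lambda .$$

An internal node $v$ lies in $S_J$ exactly when $J>|v|$. Also

$$\sum_{J\ge1}2^{-J}n_J=2\sum_{\text{leaves }w}2^{-|w|}=2.$$

Hence

$$(2k-3)\Lambda\le k\sum_{v\text{ internal}}2^{-|v|}\log(Pe_v)+C\log E.\tag{12}$$

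Now $Pe_v=1+P\operatorname{waste}(v)$. There are at most $2^j$ blocks at depth $j$, and they are disjoint, so their total waste is at most $2E$. By concavity, depth $j$ contributes at most $\log(1+2PE\,2^{-j})$ to the sum in (12). Moreover,

$$\sum_{j\ge0}\log(1+2PE\,2^{-j})\le\frac{(\log2PE)^2}{2\log2}+C\log E .$$

Together with (10), this yields

$$(\log2PE)^2\ge\beta\log2\,\log R-C\log E=(\log\Phi(R))^2-C\log E.$$

But $2PE=2\Phi(R)/L$. For large $R$ the left side is at most $(\log\Phi(R))^2-\log L\,\log\Phi(R)$. Since $E\le\Phi(R)$, this is a contradiction. ∎

## 4. Shape and lateral displacement

For $x\in\mathcal C$, let $\varrho_x(R)$ be the supremum of the radii $r$ such that every $y\in\mathcal C$ with $|y-x|\le r$ has $D(x,y)\le R$. Then $R-\varrho_x(R)$ is the surface fluctuation which Hilário, Li and Panov bounded by $O(R^a)$. Below, a factor $(\log R)^{O(1)}$ denotes a quantity lying between $(\log R)^{-C}$ and $(\log R)^C$.

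**Corollary 7.** *Fix a unit vector $\mathbf t$. Almost surely, for every $x\in\mathcal C$:*

1. *As $y\to\infty$ in $\mathcal C$, staying within distance $\sqrt{|y|}$ of the ray $\mathbb R_+\mathbf t$,*
$$D(x,y)-|x-y|=\Phi(|y|)\,(\log|y|)^{O(1)}.$$
2. *As $R\to\infty$,*
$$R-\varrho_x(R)=\Phi(R)\,(\log R)^{O(1)}.$$

*Proof.* By the Borel–Cantelli lemma, the conclusions of Theorems 3 and 6 hold almost surely for all large powers of two. Since $\Phi(2R)\le2\Phi(R)$ for large $R$, Theorem 3 gives both upper bounds.

For the lower bound in part 1, let $R$ be the largest power of two below $\langle y,\mathbf t\rangle$. Applying Theorem 6 to the initial part of a path from $x$ to $y$ gives

$$D(x,y)\ge\langle y,\mathbf t\rangle+L^{-A}\Phi(R).$$

For the points $y$ in question, $|x-y|\le\langle y,\mathbf t\rangle+|x|+1$.

For part 2, the ball of radius $\log i$ about $i\mathbf t$ misses $\mathcal C$ with probability at most $\exp(-c(\log i)^k)$. This is summable because $k\ge2$. Put $K=L^{-A-1}\Phi(R)$. For all large $R$ there is then a point $y\in\mathcal C$ within $O(L)$ of $(R-K)\mathbf t$. It satisfies $|x-y|\le R-K/2$, and the preceding bound gives $D(x,y)>R$. ∎

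Kendall (2011, Theorem 1) found lateral displacement of order $\sqrt R$ for his planar routes. The same exponent holds for true geodesics in $\mathcal C$.

**Corollary 8.** *Let $0<\varepsilon<1/2$, and condition on $0,R\mathbf t\in\mathcal C$. With probability tending to one, every shortest path between these points has maximum distance from the time axis between $R^{1/2-\varepsilon}$ and $R^{1/2+\varepsilon}$.*

*Proof.* By the Harris inequality, the conditioning event has probability bounded away from zero. By Theorem 3, with high probability a shortest path has waste at most $R^{o(1)}$. The upper bound then follows from (1).

By Lemma 4, the path meets a cylinder of angle at most $\theta=R^{-1/2+o(1)}$. Put $u=R^{1/2-\varepsilon}$. By (3), the mean number of such cylinders passing within $u$ of the axis segment $[-2R,2R]\mathbf t$ is at most

$$C\theta^ku^{k-1}(u+R\theta)=R^{-(k-1)\varepsilon+o(1)},$$

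which tends to zero. ∎

## 5. Complements and conclusion

**The logarithmic factors.** Theorems 3 and 6 identify $\Phi$, including the constant in its exponent, and show that the intensity affects the excess only within powers of $\log R$. They do not identify the correct power of $\log R$. Nor do they give the order of the random variation of $D$ about its typical value.

**Exceptional directions.** The direction must be fixed in advance in the first part of Corollary 7, because the excess vanishes along any cylinder through $x$. It would be interesting to describe all the directions in which the excess is unusually small.

**Traffic flow.** Kendall (2011) used the improper line process to describe the limiting flow through the centre of a planar city. The routes constructed here change lines through a whole tree of bridges. How the corresponding traffic is distributed among the cylinders remains open.
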